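\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Sym}{Sym}

\title[Any number of generic quadratic forms in the exterior algebra]{On ideals generated by any number of generic quadratic forms in the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the exterior algebra on $n$ generators modulo $r$ generic quadratic forms has the expected Hilbert function in all degrees up to $n/3-Cr$, where $C$ is an absolute constant. The term $n/3$ is optimal: for every $r\ge2$ there is a non-Koszul syzygy of degree at most $\lfloor n/3\rfloor+2$, and the expected series is wrong as soon as $n\ge 24r+27$. For fixed $r$, the relative error stays exponentially small up to degree $(1/2-\epsilon)n$. We also prove that powers of $n+r$ generic linear forms in $n$ commuting variables have the Hilbert function predicted by Fr\"oberg and Iarrobino up to degree $\frac13\sum(d_i-1)-Cr\max(d_i-1)$, where the $d_i$ are the exponents.
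\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $S_n=\C[x_1,\ldots,x_n]$. According to Fr\"oberg's conjecture \cite{Fr}, the quotient of $S_n$ by generic forms of degrees $d_1,d_2,\ldots$ has Hilbert series
$$\left[\frac{\prod(1-t^{d_i})}{(1-t)^n}\right],$$
where the brackets delete all terms from the first non-positive one onwards. The classical cases are two variables \cite{Fr}, three variables \cite{An} and $n+1$ forms \cite{St}. For results in degrees close to those of the generators, see \cite{Ne,BDL}.

For generic forms of even degrees in the exterior algebra $E_n$ on $n$ generators over $\C$, the corresponding expected series is $[(1+t)^n\prod(1-t^{d_i})]$. It is correct for one form, by Moreno-Soc\'ias and Snellman \cite{MS}, and wrong for two quadratic forms in $E_5$, by Fr\"oberg and L\"ofwall \cite{FL}. Crispin Qui\~nonez, Lundqvist and Nenashev \cite{CLN} proved that two generic quadratic forms have the expected Hilbert function up to degree $\lfloor n/3\rfloor+1$, and conjectured a lattice path formula for the whole series. Their tools, canonical forms of pencils and a pair of opposite monomial orderings, are tied to two generators. For three or more forms, the earlier results we know of concern small $n$, very many forms, or degree three \cite{FL,De}.

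Here we treat any number $r$ of forms, and find the degree in which the expected formula stops being valid, up to an error $O(r)$. Let $h(n,r,s)$ be the dimension in degree $s$ of $E_n$ modulo $r$ generic quadratic forms, and let $b(n,r,s)$ be the coefficient of $t^s$ in $(1+t)^n(1-t^2)^r$. Let $\nu(n,r)$ be the largest integer such that $h(n,r,s)=b(n,r,s)$ for all $s\le\nu(n,r)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n$ and all $r\ge2$,
$$\frac n3-Cr\ \le\ \nu(n,r)\ \le\ \Big\lfloor\frac n3\Big\rfloor+1.$$
The upper bound is attained for $r=2$ and $r=3$. More generally, the Hilbert series of $E_n$ modulo generic forms of any positive even degrees $d_1,\ldots,d_r$ agrees with $(1+t)^n\prod(1-t^{d_i})$ in all degrees $s\le n/3-Cr$.
\end{theorem}

So $\nu(n,r)\sim n/3$ whenever $2\le r=o(n)$. The next theorem says that the expected series fails for a linear range of values of $r$, although it remains a very good approximation beyond $n/3$.

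\begin{theorem}\label{thm:beyond}
\leavevmode
\begin{enumerate}
\item If $r\ge2$ and $n\ge24r+27$, then the Hilbert series of $E_n$ modulo $r$ generic quadratic forms is not $[(1+t)^n(1-t^2)^r]$.
\item For all $n\ge2$, $r\ge1$ and $0\le s<n/2$,
$$|h(n,r,s)-b(n,r,s)|\le 2\cdot162^r\binom ns\exp\left(-\frac{(n-2s)^2}{32n}\right).$$
\end{enumerate}
\end{theorem}

The paper \cite{CLN} also links quadratic forms in $E_n$ to squares of linear forms in $S_n$. Our method applies on that side too, with arbitrary exponents.

\begin{theorem}\label{thm:powers}
There is an absolute constant $C$ with the following property. Let $r\ge1$, let $\ell_1,\ldots,\ell_{n+r}\in S_n$ be generic linear forms, and let $d_1,\ldots,d_{n+r}\ge1$. Then the Hilbert series of $S_n/(\ell_1^{d_1},\ldots,\ell_{n+r}^{d_{n+r}})$ agrees with $\prod(1-t^{d_i})/(1-t)^n$ in all degrees
$$s\le\frac13\sum_i(d_i-1)-Cr\max_i(d_i-1).$$
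The factor $\frac13$ cannot be replaced by a larger number, for any fixed $r\ge2$.
\end{theorem}

We make no attempt to optimize $C$, and the proof gives a large value. We do not determine $\nu(n,r)$ exactly for $r\ge4$, nor the full Hilbert series.

The main work is in Section~\ref{sec:blocks}, where we study tensor products of small modules on which $r$ commuting operators act. A positivity argument reaches the fraction $\frac13$ only if the number of independent operators on each factor is large, or close to $r$. We therefore raise this number step by step. The key point is that the fractions obtained in the different steps combine by taking their \emph{minimum}, and not their product. Section~\ref{sec:ext} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:beyond}, and Section~\ref{sec:powers} that of Theorem~\ref{thm:powers}.

Several ingredients are borrowed. The Laplacian of the Koszul complex is used as in the Bochner method and in Kostant's work \cite{Ko}. The complex in Lemma~\ref{lem:support} is of the kind used for FI-modules \cite{CE}, and Lemma~\ref{lem:gauss} is a standard net argument \cite{Ve}.

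\section{Tensor products of small modules}\label{sec:blocks}

\subsection{Koszul homology}

Let $W$ be a vector space with a basis $w_1,\ldots,w_r$ of positive degrees. A \emph{module over $W$} is a graded $\Sym(W)$-module $M$ with finite-dimensional components and nothing in negative degrees. On a tensor product, $w\in W$ acts as $w\otimes1+1\otimes w$. We write $H_q(M)=\operatorname{Tor}_q^{\Sym(W)}(M,\C)$ for the homology of the Koszul complex $M\otimes\bigwedge^\bullet W$. Thus $H_0(M)=M/WM$, and $H_q(M)=0$ for $q>r$. Let $\nu(M)$ be the supremum of the integers $s$ such that $H_1(M)$ vanishes in all degrees $\le s$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item In degrees $\le\nu(M)$, the module $M$ coincides with a free module, and $H_q(M)=0$ for all $q\ge1$. If $\nu(M)$ is finite, then
$$\HS(M/WM,t)-\HS(M,t)\prod(1-t^{\deg w_i})$$
begins in degree $\nu(M)+1$, with a positive coefficient.
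\item The number $\nu(M)$ does not decrease if some of the $w_i$ are omitted or replaced by powers.
\item We have $\nu(M(-j))=\nu(M)+j$. If $M$ has a finite filtration with factors $M^{(i)}$, then $\nu(M)\ge\min\nu(M^{(i)})$, with equality for a direct sum. If $M'$ is finite-dimensional, then $\nu(M\otimes M')\ge\nu(M)$.
\item In an algebraic family of module structures on one graded vector space, the condition $\nu\ge s$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
In the minimal free resolution of $M$, the relations begin in degree $\nu(M)+1$, and the later terms begin in higher degrees. This gives (1). A free module stays free over the subalgebras in (2), so (2) follows. Part (3) comes from the long exact sequence, since $M'$ is filtered by trivial modules $\C(-e)$ with $e\ge0$. Part (4) is semicontinuity of homology.
\end{proof}

In particular, $\nu(n,r)=\nu(E_n)$ when $W$ acts by generic quadratic forms. By (4), a lower bound for the generic value of $\nu$ may be checked on one member of an irreducible family. We call this \emph{specialization}.

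Suppose now that $W$ lies in a single degree $d$ and that $M$ is finite-dimensional. Choose Hermitian metrics on $W$ and on $M$, with distinct degrees orthogonal, and let $w_1,\ldots,w_r$ be orthonormal. Let $\varepsilon_a$ be exterior multiplication by $w_a$ on $\bigwedge W$, let $\iota_a$ be its adjoint, and put
$$\Theta=\sum_{a,b}[w_b^*,w_a]\otimes\varepsilon_b\iota_a .$$

\begin{lemma}\label{lem:laplace}
If $\Theta$ is positive definite on a subspace of codimension $c$ in $M_e\otimes\bigwedge^qW$, then $\dim H_q(M)_{e+qd}\le c$.
\end{lemma}

\begin{proof}
The Koszul differential is $\partial=\sum w_a\otimes\iota_a$. From $\iota_a\varepsilon_b+\varepsilon_b\iota_a=\delta_{ab}$ we get
$$\partial\partial^*+\partial^*\partial=\sum_a w_aw_a^*\otimes1+\Theta\ \ge\ \Theta .$$
The homology is isomorphic to the kernel of the left side, and this kernel meets the given subspace in $0$.
\end{proof}

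For $q=1$, the Hermitian form of $\Theta$ on $M\otimes W$ is
\begin{equation}\label{eq:theta}
\langle\Theta(m\otimes w),m'\otimes w'\rangle=\langle wm,w'm'\rangle-\langle {w'}^*m,w^*m'\rangle .
\end{equation}
The right side does not involve the metric on $W$. On a tensor product, $\Theta$ is the sum of the operators coming from the factors.

For the rest of this section, $W$ and $U$ lie in degree one, $r=\dim W\ge1$, and all modules are finite-dimensional. If $A$ is a module over $U$ and $\varphi:W\to U$ is linear, then $A^\varphi$ denotes $A$ regarded as a module over $W$. Its form \eqref{eq:theta} is the pullback of that of $A$. Our basic modules are
$$P_a(U)=\Sym(U)/(U)^{a+1},\qquad a\ge0 .$$
Taking symmetric tensors shows that $P_a(U)$ is a direct summand of $P_1(U)^{\otimes a}$.

We say that $A$ \emph{has rate $c>0$} if there is a constant $C$ such that
$$\nu(A^{\varphi_1}\otimes\cdots\otimes A^{\varphi_N})\ge cN-Cr$$
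for all $r\ge1$, all $N\ge0$ and generic $\varphi_i:\C^r\to U$. The goal of this section is the following theorem.

\begin{theorem}\label{thm:rate}
The module $P_1(\C)=\C[y]/(y^2)$ has rate $\frac13$.
\end{theorem}

\subsection{Balanced families}

For linear maps $\varphi_1,\ldots,\varphi_N:W\to U$ of Hermitian spaces, put
$$\Lambda=\max_{|v|=1}\ \sum_{i=1}^N\big|\,|\varphi_iv|^2-1\big| .$$

\begin{lemma}\label{lem:frame}
We have $\nu\big(\bigotimes_iP_1(U)^{\varphi_i}\big)\ge(N-\Lambda)/2$. In particular, $\nu\big(\bigotimes_iP_{a_i}(W)\big)\ge\frac12\sum a_i$.
\end{lemma}

\begin{proof}
Give $P_1(U)=\C\oplus U$ the obvious metric. By \eqref{eq:theta}, $\Theta$ is the identity on $\C\otimes U$, and minus the transposition on $U\otimes U$. Consider the summand of the tensor product in which the factors indexed by a set $I$ have degree one and the others have degree zero. There $\Theta$ is bounded below by the identity tensored with the form
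$$v\longmapsto\sum_{i\notin I}|\varphi_iv|^2-\sum_{i\in I}|\varphi_iv|^2\ \ge\ (N-2|I|-\Lambda)|v|^2 .$$
By Lemma~\ref{lem:laplace}, $H_1$ vanishes in degree $s$ if $2(s-1)<N-\Lambda$. For the last statement, take all $\varphi_i$ to be the identity and pass to a direct summand.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\varphi_1,\ldots,\varphi_N:\C^r\to\C^k$ have independent centered complex Gaussian entries of variance $1/k$. Fix $\epsilon_1,\ldots,\epsilon_N\in[-1,1]$ and $0<\delta\le1$. Then
$$\operatorname{Prob}\Big(\max_{|v|=1}\Big|\sum_i\epsilon_i(|\varphi_iv|^2-1)\Big|>2\delta N\Big)\le2\cdot81^re^{-kN\delta^2/4}.$$
\end{lemma}

\begin{proof}
For a fixed unit vector $v$, each $k|\varphi_iv|^2$ is a sum of $k$ independent exponential variables $X$ of mean $1$. For $|t|\le\frac12$, the mean of $e^{t(X-1)}$ is $e^{-t}/(1-t)\le e^{t^2}$. Markov's inequality with $t=\pm\delta/2$ shows that the absolute value of the sum exceeds $\delta N$ with probability at most $2e^{-kN\delta^2/4}$. The unit sphere has a $\frac14$-net of at most $9^{2r}$ points, and the norm of a Hermitian form is at most twice its largest absolute value on such a net.
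\end{proof}

Call a family of $N\ge1$ maps \emph{balanced} if $\Lambda\le\frac7{25}N$.

\begin{lemma}\label{lem:balanced}
\leavevmode
\begin{enumerate}
\item For each $k\ge2$ there is a balanced family of maps $\C^{k+1}\to\C^k$.
\item For each $r\ge1$ there is a balanced family of $r$ maps $\C^r\to\C^{2000}$.
\item If there is a balanced family of $N_0$ maps $W\to U$, then for all $N$ and generic $\varphi_1,\ldots,\varphi_N:W\to U$,
$$\nu\Big(\bigotimes_iP_1(U)^{\varphi_i}\Big)\ge\frac9{25}(N-N_0).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $k\ge3$, the $k+1$ coordinate projections have $\Lambda=1\le(k+1)/4$. For $k=2$ and a unit vector $e\in\C^3$, let $\varphi_e$ be $\sqrt{5/4}$ times the orthogonal projection onto $e^\perp\cong\C^2$. If $v$ is a unit vector and $e$ is uniformly distributed, then $x=1-|\langle v,e\rangle|^2$ has density $2x$ on $[0,1]$. So the mean of $\big||\varphi_ev|^2-1\big|$ is
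$$\int_0^12x\,\Big|\frac54x-1\Big|\,dx=\frac{13}{50}<\frac7{25}.$$
These functions of $e$ are equicontinuous as $v$ varies. Hence a long initial segment of an equidistributed sequence of vectors $e$ gives a balanced family.

(2) Apply Lemma~\ref{lem:gauss} with $N=r$, $k=2000$ and $\delta=\frac18$ to each of the $2^r$ choices of signs $\epsilon_i$. As $2\cdot162^re^{-2000r/256}<1$, some family has $\Lambda\le r/4$.

(3) Specialize to $\lfloor N/N_0\rfloor$ copies of the balanced family and apply Lemma~\ref{lem:frame}. The remaining factors do not decrease $\nu$.
\end{proof}

\subsection{From vanishing to filtrations}

Let $0<\sigma\le\frac12$. A module over $W$ is \emph{$(\sigma,c)$-filtered} if it has a finite filtration whose factors are of the form $P_a(W)(-j)$ with $j+\sigma a\ge c$. We will see that a lower bound on $\nu$ for all subproducts of a tensor product forces such a filtration.

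Let $F_j\subseteq M$ be the submodule generated in degrees $\le j$, and put $G_j=F_j/F_{j-1}$. This module is generated by $(G_j)_j=H_0(M)_j$. Let $a_j(M)$ be the supremum of all $a$ such that the surjections
$$H_0(M)_j\otimes\Sym^e(W)\longrightarrow(G_j)_{j+e}$$
are injective for $e\le a$. By Lemma~\ref{lem:basic}(1),
\begin{equation}\label{eq:aj}
a_j(M)\ge\max(0,\nu(M)-j).
\end{equation}

\begin{lemma}\label{lem:filter}
If $j+\sigma a_j(M)\ge c$ for all $j\ge0$, then $M$ is $(\sigma,c)$-filtered.
\end{lemma}

\begin{proof}
Let $G_j\ne0$ and $a=a_j(M)$. The part of $G_j$ in degrees $>j+a$ is filtered by modules $P_0(W)(-e)$ with $e>j+a\ge c$. The quotient by this part is a direct sum of copies of $P_a(W)(-j)$.
\end{proof}

Let $A_1,\ldots,A_N$ be modules over $W$ whose degree zero parts are one-dimensional, each with a basis element $1$. For $I\subseteq[N]=\{1,\ldots,N\}$, put $A_I=\bigotimes_{i\in I}A_i$. The augmentations $A_i\to\C$ give module maps $A_I\to A_J$ for $J\subseteq I$.

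The next lemma is the heart of the proof. A generator of low degree can be detected on few factors, and the other factors then guarantee that it has no relations for a long time.

\begin{lemma}\label{lem:support}
Let $0\le j\le t\le N-r$ and $a\ge0$ be integers. Assume that
\begin{enumerate}
\item $\nu(A_I)\ge j$ whenever $|I|\ge t$;
\item the map $\Sym(W)\to A_J$, $u\mapsto u\cdot1$, is injective in degrees $\le a$ whenever $|J|=N-t-r$.
\end{enumerate}
Then $a_j(A_{[N]})\ge a$.
\end{lemma}

\begin{proof}
We first show that for $|I|>t+r$ the map
\begin{equation}\label{eq:delete}
H_0(A_I)_j\longrightarrow\bigoplus_{i\in I}H_0(A_{I\setminus\{i\}})_j
\end{equation}
is injective. The tensor product of the two-term complexes $A_i\to\C$, for $i\in I$, is a complex of modules $K^0\to K^1\to\cdots$ with
$$K^p=\bigoplus_{J\subseteq I,\ |J|=p}A_{I\setminus J}.$$
Its only cohomology is at $K^0$. It is the tensor product of the kernels of the augmentations, and so it lies in degrees $\ge|I|>j$. Let $B^p\subseteq K^p$ be the image of $K^{p-1}$. Then $K^0\to B^1$ is bijective in degrees $\le j$, and for $p\ge1$ we have exact sequences
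$$0\to B^p\to K^p\to B^{p+1}\to0.$$
By (1), $H_{p-1}(K^p)_j=0$ for $2\le p\le r+1$. The connecting maps therefore give surjections
$$0=H_{r+1}(B^{r+2})_j\twoheadrightarrow H_r(B^{r+1})_j\twoheadrightarrow\cdots\twoheadrightarrow H_1(B^2)_j .$$
Hence $H_0(B^1)_j\to H_0(K^1)_j$ is injective. Up to signs, this is \eqref{eq:delete}.

Iterating, we find that the map
\begin{equation}\label{eq:detect}
H_0(A_{[N]})_j\longrightarrow\bigoplus_{|I|=t+r}H_0(A_I)_j,\qquad z\mapsto(z_I),
\end{equation}
is injective. For $|I|=t+r$, regard $H_0(A_I)_j$ as a trivial quotient module of $A_I$. We get a module map
$$A_{[N]}=A_I\otimes A_{[N]\setminus I}\longrightarrow H_0(A_I)_j\otimes A_{[N]\setminus I}.$$
The target is zero in degrees $<j$, so this map kills $F_{j-1}$ and induces a map on $G_j$. For $z\in H_0(A_{[N]})_j$ and $u\in\Sym(W)$, it sends $u\cdot z$ to $z_I\otimes(u\cdot1)$.

Suppose that $\sum u_\alpha\cdot z_\alpha=0$ in $G_j$, where the $u_\alpha$ form a basis of $\Sym^e(W)$ and $e\le a$. By (2), all $(z_\alpha)_I$ vanish. By \eqref{eq:detect}, all $z_\alpha$ vanish.
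\end{proof}

Hypothesis (2) will come from an elementary fact.

\begin{lemma}\label{lem:products}
Let $p_1,\ldots,p_N\in W^*$ with $N\ge r$, and assume that any $r$ of them are linearly independent. Then $\Sym(W)\to\bigotimes_iP_1(\C)^{p_i}$, $u\mapsto u\cdot1$, is injective in degrees $\le N-r+1$.
\end{lemma}

\begin{proof}
For $v\in W$ we have $v^e\cdot1=e!\sum_{|I|=e}\prod_{i\in I}p_i(v)y_i$. So it is enough that the products $p_I=\prod_{i\in I}p_i$ with $|I|=e$ span $\Sym^e(W^*)$. Consider only the subsets of $[e+r-1]$. Among the corresponding products, $p_I$ is the only one that is non-zero on the line cut out by the $p_i$ with $i\in[e+r-1]\setminus I$. These $\binom{e+r-1}{e}$ products are therefore independent, and they form a basis.
\end{proof}

\begin{proposition}\label{prop:transfer}
Fix $W$, $U\ne0$, $0<\sigma\le\frac12$ and $c_0\ge0$. Suppose that $\nu\big(\bigotimes_{i=1}^NP_1(U)^{\varphi_i}\big)\ge\sigma N-c_0$ for all $N$ and generic $\varphi_i:W\to U$. Then, for generic $\varphi_i$,
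\begin{enumerate}
\item $\bigotimes_{i=1}^NP_1(U)^{\varphi_i}$ is $(\sigma,\sigma N-c_0-r)$-filtered;
\item $\nu\big(\bigotimes_iP_{a_i}(U)^{\varphi_i}\big)\ge\sigma\sum a_i-(c_0+r)\max a_i$ for any $a_1,\ldots,a_N\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For generic $\varphi_i$, the hypothesis holds for all subproducts at once. Given $j\ge0$, put $t=\lceil(j+c_0)/\sigma\rceil$ and $a=N-t-2r+1$. We claim that the product $M$ satisfies $a_j(M)\ge a$. This is clear if $a\le0$. Otherwise we use Lemma~\ref{lem:support}. Its first hypothesis holds by the choice of $t$. The second follows from Lemma~\ref{lem:products}, after mapping each $P_1(U)$ onto $P_1(\C)$ by a non-zero linear form on $U$. This proves the claim. Now
$$j+\sigma a\ge\sigma N-c_0-2\sigma r\ge\sigma N-c_0-r,$$
and Lemma~\ref{lem:filter} applies.

(2) Put $I_l=\{i:a_i\ge l\}$ for $1\le l\le\max a_i$. Our module is a direct summand of $\bigotimes_l\bigotimes_{i\in I_l}P_1(U)^{\varphi_i}$. By (1), the latter is filtered by modules $\bigotimes_lP_{e_l}(W)(-j_l)$ with $j_l+\sigma e_l\ge\sigma|I_l|-c_0-r$. By Lemma~\ref{lem:frame}, each of these has $\nu\ge\sum_l(j_l+e_l/2)$. Since $\sigma\le\frac12$ and $\sum|I_l|=\sum a_i$, the bound follows.
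\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

The following lemma lets us group a bounded number of factors into one.

\begin{lemma}\label{lem:compose}
Let $A$ be a module over $U$, and let $c>0$ and $0<\sigma\le\frac12$. Suppose that $P_1(U')$ has rate $\sigma$, and that $B=A^{\varphi_1}\otimes\cdots\otimes A^{\varphi_T}$ is $(\sigma,cT)$-filtered for some $T\ge1$ and some $\varphi_i:U'\to U$. Then $A$ has rate $c$.
\end{lemma}

\begin{proof}
Let $C$ be a constant for the rate of $P_1(U')$, and let $a_0$ be the largest $a$ occurring in the filtration of $B$. Given $r$ and $N$, put $N'=\lfloor N/T\rfloor$. Specialize $N'T$ of the maps $\C^r\to U$ to the compositions $\varphi_i\psi_l$, with generic $\psi_1,\ldots,\psi_{N'}:\C^r\to U'$. The remaining factors do not decrease $\nu$.

The module $\bigotimes_lB^{\psi_l}$ is filtered by modules $\bigotimes_lP_{a_l}(U')^{\psi_l}(-j_l)$ with $j_l+\sigma a_l\ge cT$ and $a_l\le a_0$. By Proposition~\ref{prop:transfer}(2) with $c_0=Cr$, each of them has
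$$\nu\ge cTN'-a_0(C+1)r\ge cN-\big(cT+a_0(C+1)\big)r.$$
The constant in parentheses depends on neither $N$ nor $r$.
\end{proof}

\begin{proposition}\label{prop:ranktwo}
The module $P_1(\C^2)$ has rate $\sigma$ for every $0<\sigma<\frac9{25}$.
\end{proposition}

\begin{proof}
We prove the same statement for $P_1(\C^k)$, where $2\le k\le2000$, by descending induction on $k$. The case $k=2000$ is Lemma~\ref{lem:balanced}(2) and (3).

Let $k<2000$ and choose $\sigma<\sigma'<\frac9{25}$. By Lemma~\ref{lem:balanced}(1) and (3), we may apply Proposition~\ref{prop:transfer} with $W=\C^{k+1}$, $U=\C^k$, the number $\sigma'$ and some $c_0$. So a generic product of $T$ factors is $(\sigma',\sigma'T-c_0-k-1)$-filtered over $\C^{k+1}$. For large $T$ it is therefore $(\sigma',\sigma T)$-filtered. By induction $P_1(\C^{k+1})$ has rate $\sigma'$, and Lemma~\ref{lem:compose} finishes the step.
\end{proof}

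It remains to pass from $\C$ to $\C^2$. Let $U=\C^2$ have the orthonormal basis $u,v$, and let $\omega$ be a primitive cube root of unity. Let $U$ act on $\C[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2)$ by
$$u=y_1+\omega y_2+\omega^2y_3,\qquad v=y_1+\omega^2y_2+\omega y_3 .$$
The submodule generated by $1$ is
$$Z=\C[u,v]/(u^2v,\,uv^2,\,u^3-v^3),$$
with Hilbert series $1+2t+3t^2+t^3$. We thus have an exact sequence
\begin{equation}\label{eq:triple}
0\to Z\to\C[y_1,y_2,y_3]/(y_1^2,y_2^2,y_3^2)\to\C(-1)\to0 .
\end{equation}
The last term accounts for the fraction $\frac13$. We have to show that $Z$ does at least as well.

\begin{lemma}\label{lem:Z}
There is $\eta>0$ such that for all $T$ and generic $\varphi_1,\ldots,\varphi_T:U\to U$,
$$\nu(Z^{\varphi_1}\otimes\cdots\otimes Z^{\varphi_T})\ge T+\frac\eta2\Big\lfloor\frac T4\Big\rfloor.$$
\end{lemma}

\begin{proof}
Identify $Z_e$ with the symmetric tensors in $U^{\otimes e}$ for $e\le2$, and $Z_3$ with the line spanned by $c=u^3+v^3$ in $U^{\otimes3}$. Multiplication $Z_e\otimes U\to Z_{e+1}$ is then orthogonal projection. Give $Z_e$ the tensor metric multiplied by $\rho_0\cdots\rho_{e-1}$, where
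$$\rho_0=2+\eta,\qquad\rho_1=2+2\eta,\qquad\rho_2=1,\qquad 0\le\eta\le1.$$
By \eqref{eq:theta}, on $Z_e\otimes U$ we have $\Theta=\rho_e\Pi-\rho_{e-1}\tau$. Here $\Pi$ is the projection onto $Z_{e+1}$, and $\tau$ is the transposition of the last two tensor factors, compressed to $Z_e\otimes U$. The first term is absent for $e=3$, and the second for $e=0$.

Put $\Xi=\Theta+2(e-1)$ on $Z_e\otimes U$.
\begin{itemize}
\item For $e=0$ we have $\Xi=\eta$.
\item For $e=1$ we have $\Xi=\eta$ on $\Sym^2U$, and $\Xi=2+\eta$ on $\bigwedge^2U$.
\item For $e=2$, the operator $\tau$ is $1$ on $\Sym^3U$ and $-\frac12$ on its orthogonal complement. Hence $\Xi\ge\Gamma-2\eta$, where $\Gamma$ is the orthogonal projection with kernel $\Sym^3U\cap c^\perp$.
\item For $e=3$ we have $\Xi\ge3\ge\eta$.
\end{itemize}

Now take four copies of $Z$, twisted by diagonal unitary maps so that their cubics are $c_i=\zeta_iu^3+v^3$ with distinct $\zeta_i$. These cubics are pairwise coprime. We bound $\Xi_1+\cdots+\Xi_4$ on each summand $Z_{e_1}\otimes\cdots\otimes Z_{e_4}\otimes U$. If at most one $e_i$ equals $2$, then the sum is at least $3\eta-2\eta=\eta$.

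Suppose that $e_i=e_l=2$ with $i\ne l$. A vector of $\Sym^2U\otimes\Sym^2U\otimes U$ killed by both $\Gamma_i$ and $\Gamma_l$ is symmetric in all five places, and is orthogonal to $c_i\Sym^2U+c_l\Sym^2U$. This space is all of $\Sym^5U$, because $c_i$ and $c_l$ are coprime. Hence $\Gamma_i+\Gamma_l\ge\gamma$ for some $0<\gamma\le1$, which we choose independent of $i$, $l$ and $\eta$. The sum is then at least $\gamma-8\eta$. Taking $\eta=\gamma/9$, we get $\Xi_1+\cdots+\Xi_4\ge\eta$ in all cases.

For general $T$, specialize to $\lfloor T/4\rfloor$ such groups. On the remaining factors use the metric with parameter $0$, for which $\Xi\ge0$. On the degree $e$ part of the product, tensored with $U$, we obtain
$$\Theta\ge2(T-e)+\eta\lfloor T/4\rfloor .$$
Lemma~\ref{lem:laplace} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We first show that $Z$ has rate $1$. Put $\sigma=\frac7{20}$, so that $\frac13<\sigma<\frac9{25}$. Fix $T$ with $\frac\eta2\lfloor T/4\rfloor\ge140$, and let $B=Z^{\varphi_1}\otimes\cdots\otimes Z^{\varphi_T}$ with generic $\varphi_i:U\to U$. We claim that $j+\sigma a_j(B)\ge T$ for all $j\ge0$.

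This is clear for $j\ge T$. If $0<T-j<49$, then Lemma~\ref{lem:Z} and \eqref{eq:aj} give $\sigma a_j(B)\ge140\sigma=49$. If $T-j\ge49$, we use Lemma~\ref{lem:support} with $r=2$ and $t=j$. Its first hypothesis holds by Lemma~\ref{lem:Z}. A product of $T-j-2$ of the factors is a submodule of a product of $3(T-j-2)$ modules $P_1(\C)^{p}$, and the linear forms $p$ are pairwise independent. By Lemma~\ref{lem:products}, the second hypothesis holds with $a=3(T-j)-7$. Hence
$$\sigma a_j(B)\ge(T-j)+\frac{T-j-49}{20}\ge T-j .$$
This proves the claim, so $B$ is $(\sigma,T)$-filtered. By Proposition~\ref{prop:ranktwo} and Lemma~\ref{lem:compose}, $Z$ has rate $1$, say with constant $C$.

Now take $N$ factors $P_1(\C)$ and put $N'=\lfloor N/3\rfloor$. Specialize $3N'$ of them to $N'$ copies of the middle term of \eqref{eq:triple}, twisted by generic maps $\psi_l:\C^r\to U$. This product is filtered by the modules
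$$\Big(\bigotimes_{l\in I}Z^{\psi_l}\Big)\big(-(N'-|I|)\big),\qquad I\subseteq[N'].$$
Each of them has $\nu\ge|I|-Cr+N'-|I|\ge N/3-(C+1)r$.
\end{proof}

\section{The Hilbert series for $r$ generic quadratic forms in $E_n$}\label{sec:ext}

\subsection{Bounds on the first unexpected degree}

Theorem~\ref{thm:main} is the union of the three propositions below. By specialization and Lemma~\ref{lem:basic}(2), we have
\begin{equation}\label{eq:mono}
\nu(n,r+1)\le\nu(n,r)\le\nu(n+1,r).
\end{equation}

\subsubsection{An upper bound}

The degree of the following syzygy is the one suggested by the lattice path conjecture in \cite{CLN}.

\begin{proposition}\label{prop:upper}
For $r\ge2$ we have $\nu(n,r)\le\lfloor n/3\rfloor+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:mono}, we may assume that $r=2$ and $n=3j+2$. We must find a non-Koszul syzygy of degree $j+2$ between generic quadratic forms $f$ and $g$.

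Adjoin a second set of exterior variables $\xi_1,\ldots,\xi_n$, and let $D$ be the even derivation with $D\xi_i=x_i$ and $Dx_i=0$. Let $F$ and $G$ be $f$ and $g$ written in the variables $\xi$. Then $D^2F=2f$ and $D^2G=2g$. The even element
$$J=F\cdot DG-G\cdot DF$$
has degree $3$ in $\xi$ and degree $1$ in $x$, and $DJ=2(gF-fG)$. Since $3j+3>n$, we have $J^{j+1}=0$. Applying $D$ gives $J^j(gF-fG)=0$. Write
$$J^jF=\alpha\,\xi_1\cdots\xi_n,\qquad J^jG=\beta\,\xi_1\cdots\xi_n,$$
with $\alpha,\beta\in E_n$ of degree $j$. Then $g\alpha=f\beta$, and $\alpha,\beta$ depend polynomially on $(f,g)$.

This syzygy is Koszul exactly when $(\alpha,\beta)$ is in the image of the map $c\mapsto(fc,gc)$ on $(E_n)_{j-2}$. The condition that this map is injective and misses $(\alpha,\beta)$ is open, so it is enough to check it for one pair. Name the variables $p,q$ and $x_i,y_i,z_i$ for $1\le i\le j$, with copies $\pi,\kappa$ and $\xi_i,\eta_i,\zeta_i$. Take
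$$f=pq+\sum_{i=1}^jx_iy_i,\qquad g=\sum_{i=1}^jx_iz_i .$$
As $f$ has rank $2j+2$, multiplication by $f$ is injective in degrees $\le j$. Indeed, $[f^*,f]\ge j+1-e$ in degree $e$ when the monomials are orthonormal.

Work modulo $p$, $q$ and all $y_i,z_i$. Then $f=0$ and $J=\sum_i(F\,x_i\zeta_i-G\,x_i\eta_i)$, so
\begin{align*}
J^jF&=j!\sum_{I\subseteq[j]}F^{|I|+1}G^{j-|I|}\prod_{i\in I}x_i\zeta_i\prod_{i\notin I}(-x_i\eta_i)\\
&=j!\sum_{I\subseteq[j]}(|I|+1)!\,(j-|I|)!\ \pi\kappa\prod_{i=1}^jx_i\xi_i\eta_i\zeta_i\ \ne\ 0 .
\end{align*}
In the second step, the power of $F$ has to supply $\pi\kappa$ and the $\xi_i\eta_i$ with $i\in I$, and the power of $G$ has to supply the $\xi_i\zeta_i$ with $i\notin I$. No signs appear, because
$$x_i\zeta_i\xi_i\eta_i=-x_i\eta_i\xi_i\zeta_i=x_i\xi_i\eta_i\zeta_i .$$
Thus $\alpha\notin(f)$, as required.
\end{proof}

\subsubsection{Lower bounds}

\begin{proposition}\label{prop:lower}
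There is an absolute constant $C$ such that $\nu(E_n)\ge n/3-Cr$ when $W$ acts by $r$ generic forms of any positive even degrees.
\end{proposition}

\begin{proof}
By specialization to powers of quadratic forms and Lemma~\ref{lem:basic}(2), it is enough to treat quadratic forms. Put $k=\lfloor n/2\rfloor$, choose generic $p_1,\ldots,p_k\in W^*$, and let $v\in W$ act as
\begin{equation}\label{eq:diagonal}
\sum_{i=1}^kp_i(v)\,x_{2i-1}x_{2i}.
\end{equation}
We decompose $E_{2k}$ as in \cite[Section 4]{CLN}. In the exterior algebra on $x_{2i-1},x_{2i}$, the elements $1$ and $x_{2i-1}x_{2i}$ span $P_1(\C)^{p_i}$ with doubled degrees, and each variable spans a trivial module. Hence
\begin{equation}\label{eq:split}
E_{2k}\cong\bigoplus_{I\subseteq[k]}\Big(\bigotimes_{i\notin I}P_1(\C)^{p_i}\Big)(-|I|)^{\oplus2^{|I|}},
\end{equation}
where the degrees in the tensor products are doubled. Let $C_0$ be a constant for Theorem~\ref{thm:rate}. Each summand has
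$$\nu\ge|I|+\tfrac23(k-|I|)-2C_0r\ge\tfrac23k-2C_0r\ge\tfrac n3-(2C_0+1)r.$$
For odd $n$ we conclude by \eqref{eq:mono}.
\end{proof}

For $r=2$, the next statement is due to \cite{CLN}.

\begin{proposition}\label{prop:three}
For $r\le3$ we have $\nu(n,r)\ge\lfloor n/3\rfloor+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:mono}, we may assume that $r=3$ and $n=3j$. Let $W=(E_3)_2$ act on $E_3$, with the monomials orthonormal. By \eqref{eq:theta}, the operator $\Theta$ on $(E_3)_e\otimes W$ is the identity for $e=0$, non-negative for $e=1$, minus the transposition for $e=2$, and minus the identity for $e=3$. In all cases $\Theta\ge1-e$.

On $E_{3j}=E_3^{\otimes j}$ we therefore have $\Theta\ge j-e$ in degree $e$. By Lemma~\ref{lem:laplace}, $H_1$ vanishes in all degrees $e+2\le j+1$.
\end{proof}

\subsection{The later coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
(1) By Proposition~\ref{prop:upper}, $h(n,r,s)\ne b(n,r,s)$ for some $s\le\lfloor n/3\rfloor+2$. It remains to see that the truncation has not yet taken place in that degree.

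The polynomial $Q=(1+t)^n(1-t^2)^r$ satisfies $(1-t^2)Q'=(n-(n+2r)t)Q$. So the numbers $B_s=s!\,b(n,r,s)$ satisfy $B_0=1$, $B_1=n$ and
$$B_{s+1}=nB_s-s(n+2r+1-s)B_{s-1}.$$
For $1\le s\le n/3+1$ we have
$$0\le s(n+2r+1-s)\le\tfrac29(n+3)(n+3r)\le\tfrac14n^2 .$$
The last inequality is equivalent to $n(n-24r-24)\ge72r$, which holds for $n\ge24r+27$. By induction, $B_{s+1}\ge\frac n2B_s>0$ in this range. Hence $b(n,r,s)>0$ for all $0\le s\le\lfloor n/3\rfloor+2$.

(2) The number $b(n,r,s)$ is the Euler characteristic of the Koszul complex in degree $s$. So the left side is at most $\sum_{q\ge1}\dim H_q(E_n)_s$. By semicontinuity it suffices to bound this sum for one choice of forms. We use \eqref{eq:diagonal} with independent standard Gaussian $p_1,\ldots,p_k$, and we take the monomials orthonormal.

For a monomial $m$, let $\epsilon_i$ be $1$, $0$ or $-1$ according as $m$ contains none, one or both of $x_{2i-1},x_{2i}$. The operator $\Theta$ preserves $m\otimes\bigwedge^qW$, and acts on it as the derivation induced by the Hermitian form $\sum_i\epsilon_i|p_i(v)|^2$ on $W$. Call $m$ \emph{bad} if this form is not positive definite. By Lemma~\ref{lem:laplace}, for $q\ge1$,
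$$\dim H_q(E_n)_s\le\binom rq\cdot\#\{\text{bad monomials of degree }s-2q\}.$$
If $\deg m\le s-2$, then $\sum\epsilon_i\ge k-s+2>(n-2s)/2$. Apply Lemma~\ref{lem:gauss} to the $k$ maps $p_i:\C^r\to\C$, with $\delta=(n-2s)/(4k)\le1$. It shows that $m$ is bad with probability at most
$$2\cdot81^re^{-(n-2s)^2/(64k)}\le2\cdot81^re^{-(n-2s)^2/(32n)}.$$
Since $\sum_q\binom rq\binom n{s-2q}\le2^r\binom ns$, the mean of $\sum_{q\ge1}\dim H_q(E_n)_s$ satisfies the stated bound. So some choice of the $p_i$ satisfies it.
\end{proof}

\begin{remark}
For fixed $r$ and $n\to\infty$, we have
$$b(n,r,s)\Big/\binom ns=\Big(1-\frac{s^2}{(n-s)^2}\Big)^r+o(1)$$
uniformly for $0\le s\le n/2$. Theorem~\ref{thm:beyond}(2) therefore shows that $h(n,r,s)/b(n,r,s)$ tends to $1$ exponentially fast, uniformly for $0\le s\le(\frac12-\epsilon)n$.
\end{remark}

\section{Powers of generic linear forms}\label{sec:powers}

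Iarrobino \cite{Ia} conjectured that equal powers of generic linear forms have the same Hilbert series as generic forms, with a list of exceptions that includes $n+2$ and $n+3$ forms. The problem is equivalent to one about fat points; see Chandler \cite{Ch}. For $n+2$ forms the points lie on a rational normal curve, and exact formulas are available \cite{SX,LPS}. For $n+2$ equal powers, Boij and Lundqvist \cite{BL} find the first degree in which Fr\"oberg's prediction fails. For more forms, Brambilla, Dumitrescu and Postinghel \cite{BDP} give a sufficient condition for the prediction to hold. In the case of $n+r$ squares it reaches degrees of about $n/(r+1)$, whereas Theorem~\ref{thm:powers} reaches $n/3-O(r)$.

\subsection{An upper bound for squares}

The failure for $n+2$ squares is known \cite{BL}. We deduce the form we need from Section~\ref{sec:ext}.

\begin{proposition}\label{prop:squares}
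For $r\ge2$, the Hilbert series of $S_n$ modulo the squares of $n+r$ generic linear forms differs from $(1+t)^n(1-t^2)^r$ in some degree $s\le\lfloor n/3\rfloor+2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}(1) and (2), applied to the module $S_n$, we may assume that $r=2$. Let $\mu_N-1$ be the value of $\nu$ on $\bigotimes_{i=1}^NP_1(\C)^{p_i}$, for generic $p_i:\C^2\to\C$. For $N=n+2$, our algebra is $H_0$ of this module. So the two series first differ in degree $\mu_{n+2}$.

A generic pair of quadratic forms in $E_{2k}$ can be written as in \eqref{eq:diagonal} after a change of variables \cite[Section 2]{CLN}. Hence Theorem~\ref{thm:main} and \eqref{eq:split} give
$$\min_{0\le i\le k}\,(i+2\mu_{k-i})=\Big\lfloor\frac{2k}3\Big\rfloor+2\ge\frac{2k+4}3 .$$
In particular, $\mu_k\ge(k+2)/3$ for all $k$, and so $i+2\mu_{k-i}\ge(2k+4+i)/3$. If $k\equiv1\pmod3$, the minimum equals $(2k+4)/3$. It must then be attained at $i=0$, so $\mu_k=(k+2)/3$. As $\mu_N$ is non-decreasing in $N$, we get $\mu_N=\lceil(N+2)/3\rceil$ for all $N$. Thus $\mu_{n+2}=\lfloor n/3\rfloor+2$.
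\end{proof}

\subsection{Proof of Theorem \ref{thm:powers}}

\begin{proof}
Map $\C[y_1,\ldots,y_{n+r}]$ onto $S_n$ by $y_i\mapsto\ell_i$. The kernel is generated by a generic $r$-dimensional space $W$ of linear forms. Let $p_i(v)$ be the coefficient of $y_i$ in $v\in W$. Then
$$S_n/(\ell_1^{d_1},\ldots,\ell_{n+r}^{d_{n+r}})=H_0(M),\qquad M=\bigotimes_{i=1}^{n+r}P_{d_i-1}(\C)^{p_i}.$$
Let $C_0$ be a constant for Theorem~\ref{thm:rate}. Proposition~\ref{prop:transfer}(2), with $\sigma=\frac13$ and $c_0=C_0r$, gives
$$\nu(M)\ge\frac13\sum_i(d_i-1)-(C_0+1)\,r\max_i(d_i-1).$$
Since $\HS(M,t)(1-t)^r=\prod(1-t^{d_i})/(1-t)^n$, the first assertion follows from Lemma~\ref{lem:basic}(1). The second follows from Proposition~\ref{prop:squares} by letting $n\to\infty$.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:basic}, applied to $S_n$, Fr\"oberg's conjecture for $n+r$ generic forms holds in the range of Theorem~\ref{thm:powers} as well. For forms of equal degree and $r=o(n)$, this is asymptotically at least two thirds of the coefficients.
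\end{remark}

\begin{remark}
Let $f_1,\ldots,f_r\in E_n$ be generic quadratic forms and let $\ell_1,\ldots,\ell_r\in S_n$ be generic linear forms. By Theorems~\ref{thm:main} and~\ref{thm:powers} and Lemma~\ref{lem:basic}(2), the algebras
$$E_n/(f_1^{e_1},\ldots,f_r^{e_r})\quad\text{and}\quad S_n/(x_1^2,\ldots,x_n^2,\ell_1^{2e_1},\ldots,\ell_r^{2e_r})$$
have the same Hilbert function up to degree $n/3-Cr$, for all positive exponents $e_i$. For $r=2$, agreement in all degrees is Question 1 of \cite{CLN}.
\end{remark}

The only unexpected syzygies that we have exhibited come from pairs of forms. This suggests that the error term in Theorem~\ref{thm:main} may be unnecessary when $n$ is large compared with $r$.

\begin{question}
Is $\nu(n,r)=\lfloor n/3\rfloor+1$ for all $r\ge2$ and $n\ge24r+27$?
\end{question}

\end{document}
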